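\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz-cd}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sX}{\mathcal X}
\newcommand{\fT}{\mathfrak T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}{Theorem}[section]
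\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Types of Semilinear Representations for Finite Galois Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rumynin and Taylor showed that the irreducible semilinear representations for a quadratic extension of characteristic different from two fall into at most 24 types, and they realised 23 of these. We determine exactly which types occur for an arbitrary finite Galois group, provided that the characteristic does not divide its order or that the fields are perfect.

In prime degree $p$ we need no hypothesis on the fields. There are $21+3d_3(p-1)$ types away from characteristic $p$, where $d_3$ is the ternary divisor function, and 20 or 22 types in characteristic $p$. We also determine the types that occur over any given prime degree Galois extension of global fields, and we realise the missing quadratic type by a group of order 32.
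\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\bL/\bK$ be a finite Galois extension with group $\Gamma$. Let $G$ be a discrete group, acting on $\bL$ through a surjection $\sigma\colon G\to\Gamma$ with kernel $H$. The semilinear representations of $G$ are the finite-dimensional modules over the skew group ring $\bL_\sigma[G]$. They can be compared with linear representations along the six inclusions of the \emph{diamond}
\begin{equation}\label{eq:diamond}
\begin{tikzcd}
& \bK[G] \arrow[dl] \arrow[dr] & \\
\bL[G] & \bK[H] \arrow[u] \arrow[d] & \bL_\sigma[G] \\
& \bL[H] \arrow[ul] \arrow[ur] &
\end{tikzcd}
\end{equation}
Start with an irreducible representation of one of the five algebras, and induce and restrict repeatedly. Only finitely many irreducible representations appear. Their \emph{type} records all the multiplicities involved (Definition \ref{def:type}).

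For $\mathbb C/\mathbb R$ there are ten types, which is Dyson's Tenfold Way \cite{Dyson}. The main theorem of Rumynin and Taylor \cite[Thm.\ A]{RT} says that if $|\Gamma|=2$ and $\chr\bK\neq2$, then the type belongs to a list of 24. They give examples of all of them except type (21), and ask whether that type exists. They also ask which types occur over a fixed extension, and what happens in prime degree and for other Galois groups. We are concerned with the following common form of these problems.

\begin{question*}
Given $\Gamma$, or given $\bL/\bK$, exactly which types occur?
\end{question*}

\subsection*{Classification in Prime Degree}
Write $d_3(p-1)$ for the number of pairs $(m,r)$ of positive integers with $r\mid m\mid p-1$. Our first result makes no assumption on the characteristic or on roots of unity.

\begin{theoremA}
Let $p$ be a prime. For Galois extensions of degree $p$ and characteristic different from $p$, exactly
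\[
21+3\,d_3(p-1)
\]
types occur. In characteristic $p$, exactly $20$ types occur if $p=2$, and exactly $22$ if $p$ is odd. The types are listed in Table \ref{tab:types}.
\end{theoremA}

For $p=2,3,5,7$ the first count is $24,30,39,48$. We keep the numbering of \cite{RT}. When $p$ is odd, types (5) and (18), which correspond to Dyson's II and IX, disappear, and two new types (25) and (26) appear. Each of the types (1), (10) and (16) becomes a family indexed by the pairs $(m,r)$.

\subsection*{Realisation over a Fixed Extension}
The existence part of Theorem A follows from a more precise statement.

\begin{theoremB}
Let $\bL/\bK$ be a Galois extension of global fields of prime degree $p$.
\begin{enumerate}
\item All types which Table \ref{tab:types} allows for this degree and characteristic occur over $\bL/\bK$, with exactly the following exceptions: types $(5)$ and $(18)$ if $-1$ is a norm from $\bL$, and the types indexed by $(m,r)$ with $m\nmid[\bK(\zeta_p):\bK]$.
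\item Suppose that $\bK$ is a number field and that $\bL$ lies in a cyclotomic extension of $\bK$. Then the types in \emph{(1)} occur for finite groups $G$, with exactly the following exceptions: types $(16)_{m,r}$ with $m>1$, and the types indexed by $(m,r)$ with $m\nmid[\bK(\zeta_{pr}):\bK(\zeta_r)]$.
\end{enumerate}
\end{theoremB}

By the Kronecker--Weber Theorem, part (2) always applies when $\bK=\bQ$. Thus finite groups realise all 24 types over a quadratic field $\bQ(\sqrt d)$, unless $d$ is a sum of two rational squares, in which case exactly 22 types occur. Example \ref{eg:21} realises type (21) by a group of order 32.

\subsection*{Arbitrary Galois Groups}
For general $\Gamma$ we separate the type into a split part and a rationality part. The split part is a transitive $\Gamma$-set $\sX$ with a $2$-cocycle $c$. It determines a finite set $\sI$ of absolutely irreducible modules and a finite group $\sG$ which permutes them. The rationality part is a subgroup $\Pi\leq\sG$, describing the Galois action, and a function $\nu\colon\sI\to\bZ_{>0}$, describing the Schur indices. These data determine an array of multiplicities $\fT(\sX,c,\Pi,\nu)$.

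We call a $\Pi$-invariant function $\nu$ which is constant on $\sX\subset\sI$ \emph{admissible} if
\[
\nu_j\ \text{ divides }\ [\Pi_j:\Pi_i\cap\Pi_j]\,\delta_{ij}\,\nu_i\qquad\text{for all } i,j\in\sI .
\]
Here $\Pi_i$ is the stabiliser of $i$, and $\delta_{ij}$ is the greatest common divisor of the degrees of certain projective representations of the finite group $\Pi_i\cap\Pi_j$. The definitions are in Section \ref{sect:general}, and they depend only on $\Gamma$ and the characteristic. It turns out that these divisibilities are the only constraints.

\begin{theoremC}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item Let $\ell$ be zero or a prime not dividing $|\Gamma|$. The types which occur for Galois extensions of characteristic $\ell$ with group $\Gamma$ are exactly the $\fT(\sX,c,\Pi,\nu)$ with $\nu$ admissible.
\item Let $\ell$ be any prime. The types which occur for Galois extensions of perfect fields of characteristic $\ell$ with group $\Gamma$ are exactly the $\fT(\sX,c,\Pi,\nu)$ with $\nu$ admissible and all $\nu_i$ prime to $\ell$.
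\end{enumerate}
\end{theoremC}

Up to rescaling $\nu$, which does not change the type, this is a finite list. As an illustration, Corollary \ref{cor:simple} counts the types with a single irreducible representation at each vertex of the diamond. There are $10$ of them for $\Gamma=C_2$ and $4500$ for $\Gamma=A_5$.

\subsection*{Earlier Work}
The diamond, the type and the block point of view are taken from \cite{RT}. Single edges of the diamond have been studied before. Glasby and Kov\'acs \cite{GK} describe induction from a normal subgroup of prime index over any field, and their six cases underlie the edge $\bK[H]\subset\bK[G]$ in Theorem A. Taylor \cite{Taylor} describes the edge $\bL[H]\subset\bL_\sigma[G]$ for all $\Gamma$, and Qi and Taylor \cite{QT} express its multiplicities for $G=\bZ$ through cyclic algebras. Our division into outer and inner blocks is the analogue of Wall's even and odd algebras \cite{Wall}.

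A general framework for Clifford theory with Schur indices is Turull's Brauer--Clifford group \cite{Turull}; see also \cite{Ladisch}. The point of Theorem C is to decide which indices can occur simultaneously. Its proof uses the principle that the index of a generic Brauer class is a greatest common divisor of dimensions of representations. This is due to Merkurjev \cite{Merkurjev}, and was developed for finite groups by Karpenko and Merkurjev \cite{KM}. A related problem, on embedding several division algebras in a common one, is treated in \cite{RS}.

\subsection*{Loose Ends}
We do not classify the types when $|\Gamma|$ is composite and $\bK$ is imperfect of characteristic dividing $|\Gamma|$. Different data in Theorem C can give the same type, and we have no closed formula for the total number beyond prime degree. The realisations in Theorem C use infinite groups, and Theorem B(2) shows that this cannot be avoided, even for $\Gamma=C_3$. For a fixed extension of number fields, we do not determine the types of finite groups without the cyclotomic hypothesis.

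\section{Blocks and Types}\label{sect:blocks}

All representations are finite-dimensional. We use standard facts on central simple algebras freely; see \cite{Reiner}.

Let $X$ be an irreducible $\bK[H]$-module, and let $J\subset\bK[H]$ be the common annihilator of its finitely many $G$-conjugates. Then
\[
A=\bK[G]/J\,\bK[G]=\bigoplus_{\gamma\in\Gamma}A_\gamma
\]
is an algebra of the following kind.

\begin{defn}
A \emph{block algebra} is a finite-dimensional $\Gamma$-graded $\bK$-algebra $A$ with a unit in every degree, such that $A_1$ is semisimple and the homogeneous units permute the simple factors of $A_1$ transitively. We set
\[
E=Z(A_1),\qquad F=E^\Gamma,\qquad M=\bL\otimes_\bK F .
\]
\end{defn}

Here $F$ is a finite field extension of $\bK$, and $M$ is a $\Gamma$-Galois algebra over $F$, which need not be a field. The ideal $J$ generates a two-sided ideal in each algebra of \eqref{eq:diamond}. The quotients of $\bK[H]$, $\bK[G]$, $\bL[H]$, $\bL[G]$ and $\bL_\sigma[G]$ are the $F$-algebras
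\begin{equation}\label{eq:five}
A_1,\qquad A,\qquad M\otimes_FA_1,\qquad M\otimes_FA,\qquad M_\sigma A .
\end{equation}
The last one is the space $M\otimes_FA$ with the rule $a\mu=\gamma(\mu)a$ for $a\in A_\gamma$ and $\mu\in M$. Together they form what \cite{RT} calls an S-block. We write $B(A,M)$ for their direct product, and $X,U,V,Z,W$ for their simple modules, in the order \eqref{eq:five}.

In a module over any algebra of \eqref{eq:diamond}, the vectors killed by $J$ form a submodule. So every irreducible representation belongs to an S-block. Each edge is a free extension of rank $|\Gamma|$, and induction and restriction can be computed inside the S-block.

\begin{defn}\label{def:type}
The \emph{type} of an S-block, or of any of its simple modules, consists of the composition multiplicities of the inductions and restrictions of all its simple modules along the six edges, up to relabelling the simple modules of each algebra. It also records whether $A$ is semisimple.
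\end{defn}

The last item only matters if $\chr\bK$ divides $|\Gamma|$. Remark \ref{rem:compare} compares this definition with that of \cite{RT}. The next lemma lets us work with algebras in place of groups.

\begin{lemma}\label{lem:group}
Let $A$ be a block algebra, and let $G$ be a group of homogeneous units which spans $A$ over $\bK$. Then $A$ arises as above from $G$, with $\sigma$ the degree map. If $\bK$ is infinite, such a group exists.
\end{lemma}

\begin{proof}
The map $\bK[H]\to A_1$ is onto, and its kernel $J$ is the annihilator of one $G$-orbit of irreducible modules. The surjection $\bK[G]/J\,\bK[G]\to A$ is bijective by dimension. If $\bK$ is infinite, then $A_1$ is spanned by its units, so we can take all homogeneous units.
\end{proof}

\section{The Types in Prime Degree}\label{sect:prime}

In this section and the next, $\Gamma=\langle\gamma\rangle$ has prime order $p$. Here we prove the upper bound in Theorem A.

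\begin{thm}\label{thm:upper}
Every type in degree $p$ appears in Table \ref{tab:types}, subject to the conditions stated there. The types in the table are pairwise distinct.
\end{thm}

\subsection{Outer and inner blocks}
Call $A$ \emph{outer} if $\Gamma$ acts non-trivially on $E$, and \emph{inner} otherwise. Unadorned tensor products in this section are over $F$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item Let $A$ be outer. Then $E$ is a $\Gamma$-Galois algebra over $F$, and $A$ is central simple over $F$, of class $\beta$ say. Put $N=(M\otimes E)^\Gamma$. The algebras \eqref{eq:five} have centres
\[
E,\quad F,\quad M\otimes E,\quad M,\quad N,
\]
and each is Brauer equivalent to the extension of $\beta$ to its centre.
\item Let $A$ be inner. Then $A_1$ is central simple over $F$, of class $\beta$ say, and $A=A_1\otimes P$, where $P=F[t]/(t^p-a)$ with $a\in F^\times$ and $t$ of degree $\gamma$. The algebras \eqref{eq:five} are the tensor products of $A_1$ with
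\[
F,\quad P,\quad M,\quad M\otimes P,\quad (M,\gamma,a),
\]
the last being a cyclic algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), either $E$ is a cyclic field extension of $F$, or $\Gamma$ permutes its $p$ factors simply transitively. Extend scalars so that $A_1$ becomes a product of $p$ copies of a matrix algebra $\Mat_s$. Homogeneous units permute the central idempotents simply transitively, so $A$ becomes $\Mat_{ps}$, with $A_1$ the block diagonal matrices. Hence $A$ is central simple and $A_1$ is the centraliser of $E$, which has class $\beta_E$. The algebra $N$ has dimension $p$ and is central in $M_\sigma A$. So $N\otimes A\to M_\sigma A$ is injective, and it is bijective by dimension.

In (2), transitivity gives $E=F$. By the Skolem--Noether Theorem, some unit $t$ of degree $\gamma$ centralises $A_1$. Then $t^p\in F^\times$, and the claims follow.
\end{proof}

In the inner case, write $\eta\in\Br(F)$ for the class of $(M,\gamma,a)$. Call $A$ \emph{degenerate} if it is inner and $a\in F^{\times p}$. If $A$ is inner and non-degenerate, then $P$ is a field, possibly inseparable over $F$.

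Suppose that $A$ is non-degenerate. Then each algebra in \eqref{eq:five} is a product of isomorphic simple algebras. The \emph{shape} of $A$ is the list of the five numbers of simple modules. Let $x,u,v,z,w$ be the $F$-dimensions of $X,U,V,Z,W$. If $T$ is a product of isomorphic field extensions of $F$, let $\#T$ be the number of factors, and define $\lambda_T$ by $\ind\beta=p^{\lambda_T}\ind\beta_T$. Lemma \ref{lem:structure} gives
\begin{align}
x:u:v:z:w&=\frac{p^{-\lambda_E}}{\#E}:1:\frac{p^{1-\lambda_{M\otimes E}}}{\#(M\otimes E)}:\frac{p^{1-\lambda_M}}{\#M}:\frac{p^{1-\lambda_N}}{\#N}&&\text{(outer)},\label{eq:outer}\\
x:u:v:z:w&=1:p^{1-\lambda_P}:\frac{p^{1-\lambda_M}}{\#M}:\frac{p^{2-\lambda_{M\otimes P}}}{\#(M\otimes P)}:\frac{p\,\ind(\beta+\eta)}{\ind\beta}&&\text{(inner)}.\label{eq:inner}
\end{align}
If $T$ has dimension $p$, then $\lambda_T\in\{0,1\}$, and $\lambda_T=0$ if $T$ is split.

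\begin{lemma}\label{lem:shape}
The type of a non-degenerate block determines, and is determined by, its shape and the ratios $x:u:v:z:w$.
\end{lemma}

\begin{proof}
The type clearly determines these data. Conversely, consider one edge, and join two simple modules if one occurs in the restriction of the other. By Lemma \ref{lem:structure}, one of the two centres contains the other, and over each field factor of the smaller centre lie either one or $p$ factors of the larger. So the graph is a union of stars with one or $p$ arms.

Let $r_i$ and $s_i$ be the restriction and induction multiplicities on the arms of a star. They are positive by Frobenius reciprocity. Applying both functors to the module at the centre and comparing dimensions gives $\sum r_is_i=p$. If there are $p$ arms, all multiplicities are $1$. If there is one arm, the multiplicities are determined by the dimensions.

It remains to see that the shape determines the six graphs up to simultaneous relabelling. If $A$ is outer and $E$ and $M$ are split, the modules $V$ are indexed by $(i,j)\in(\bZ/p)^2$, and $V_{ij}$ is joined to $X_i$, $Z_j$ and $W_{i-j}$. In every other shape met below, at most two of the five algebras have more than one simple module. When there are two, they are adjacent and their simple modules are matched bijectively.
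\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
We go through the possibilities in Lemma \ref{lem:structure}.

\medskip
\noindent\textbf{Case 1: $A$ is outer and $M\otimes E$ is not a field.}
In the $\mathbb F_p$-vector space $H^1(F,\Gamma)$, the classes $[E]$ and $[M]$ are linearly dependent, and $[N]=\pm([E]-[M])$. Formula \eqref{eq:outer} gives the following. Where two types are listed, the first occurs when the non-split algebras among $E,M,N$ preserve the index of $\beta$, and the second when they lower it.
\[
\begin{array}{lll}
{[E]=[M]=0} & \text{shape }(p,1,p^2,p,p) & \text{type }(11),\\
{[E]=0\neq[M]} & \text{shape }(p,1,p,1,1) & \text{types }(2),(17),\\
{[E]\neq0=[M]} & \text{shape }(1,1,p,p,1) & \text{types }(13),(14),\\
{[E]=[M]\neq0} & \text{shape }(1,1,p,1,p) & \text{types }(12),(15),\\
{[E]=j[M]\neq0,\ j\neq1} & \text{shape }(1,1,p,1,1) & \text{types }(25),(26).
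\end{array}
\]
The last line requires $p$ to be odd.

\medskip
\noindent\textbf{Case 2: $A$ is outer with $M\otimes E$ a field, or inner with $M\otimes P$ a field.}
The shape is $(1,1,1,1,1)$. By the proof of Lemma \ref{lem:shape}, each of $u/x$, $v/x$, $z/u$, $z/v$, $w/u$, $w/v$ is $1$ or $p$. If $v=pu$ or $u=pv$, then all six ratios are forced, and we obtain types (3) and (24). If $u=v$, there are two choices for each of $x$, $z$ and $w$. These give the eight types (6)--(9) and (20)--(23).

\medskip
\noindent\textbf{Case 3: $A$ is inner, $P$ is a field and $M$ is split.}
The shape is $(1,1,p,p,1)$ and $\eta=0$. By \eqref{eq:inner}, the type is (13) if $\lambda_P=1$ and (14) if $\lambda_P=0$.

\medskip
\noindent\textbf{Case 4: $A$ is inner, $P$ and $M$ are fields, and $M\otimes P$ is not.}
Then $P\cong M$, which forces $\chr\bK\neq p$. The shape is $(1,1,1,p,1)$. The norm of $t\in P$ is $(-1)^{p-1}a$, so
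\begin{equation}\label{eq:eta}
\eta=[(M,\gamma,(-1)^{p-1})].
\end{equation}
If $\ind(\beta+\eta)=\ind\beta$, the type is (4) for $\lambda_M=0$ and (19) for $\lambda_M=1$. This always holds for odd $p$, as then $\eta=0$. For $p=2$, both indices lie in $\{\ind\beta_M,2\ind\beta_M\}$. This leaves two more possibilities: $\lambda_M=0$ and the index doubles, which is type (5), or $\lambda_M=1$ and the index halves, which is type (18).

\medskip
\noindent\textbf{Case 5: $A$ is degenerate.}
Rescale $t$ so that $a=1$. Then $M_\sigma A=A_1\otimes\End_F(M)$ and $W=M\otimes X$. By the Normal Basis Theorem, the restriction of $W$ to $A$ is $\Ind X=X\otimes P$. The $M\otimes A_1$-module $M\otimes X$ is simple, or a sum of $p$ distinct simple modules, or a sum of $p$ copies of one simple module. We label these alternatives by (1), (10) and (16). They correspond to $M$ being a field with $\lambda_M=0$, being split, and being a field with $\lambda_M=1$.

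Suppose that $\chr\bK\neq p$, and put
\[
m=[F(\zeta_p):F],\qquad r=\ind\beta/\ind\beta_{F(\zeta_p)} .
\]
Then $r\mid m\mid p-1$ and $P=F\times F(\zeta_p)^{(p-1)/m}$. So $A$ has simple modules $U_0,\dots,U_{(p-1)/m}$, with
\begin{equation}\label{eq:mr}
\Res U_0=X,\qquad \Res U_i=X^{\oplus m/r}\ \ (i\geq1),\qquad \Ind X=U_0\oplus\bigoplus_{i\geq1}U_i^{\oplus r}.
\end{equation}
Extension to $M$ changes only the $p$-part of an index, while extension to $F(\zeta_p)$ changes only its prime-to-$p$ part. Hence each $M\otimes U_i$ decomposes in the same way as $M\otimes X$, and \eqref{eq:mr} also holds over each $V$ on the edge $\bL[H]\subset\bL[G]$. The remaining multiplicities are ratios of dimensions. We obtain three types $(1)_{m,r}$, $(10)_{m,r}$ and $(16)_{m,r}$. The pair $(m,r)$ can be read off from \eqref{eq:mr}, and these are the only types with more than one $U$.

If $\chr\bK=p$, then $P=F[t]/(t-1)^p$. The simple modules of $A$ and $M\otimes A$ are those of $A_1$ and $M\otimes A_1$, with $t$ acting trivially. We obtain three types $(1)^*$, $(10)^*$ and $(16)^*$. Their composition multiplicities are those of (3), (13) and (21) respectively, but $A$ is not semisimple. \qed

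\begin{remark}\label{rem:compare}
Let $p=2\neq\chr\bK$. The type in \cite{RT} is a list of six labels, one for each edge, which records the multiplicities on that edge. It is determined by our type. Comparing shapes and dimensions with the tables in \cite[App.\ A]{RT} shows that our type $(i)$, or $(i)_{1,1}$, has the labels of their row $i$. The two definitions therefore agree.
\end{remark}

\section{Realisation of the Types in Prime Degree}\label{sect:realise}

\subsection{Realisation of type (21)}
By \eqref{eq:outer}, an outer block in Case 2 has type (21) if $\beta$ has index $p$ and is split by $M$, but by neither $E$ nor $N$.

\begin{eg}\label{eg:21}
Let $D$ be the rational quaternion algebra $(-1,-1)_\bQ$. It is ramified at $2$ and $\infty$, so a quadratic field splits $D$ if and only if neither place splits in it.

Let $E=\bQ(\sqrt2)$. The group $H=Q_{16}=\langle(1+\mathbf i)/\sqrt2,\ \mathbf j\rangle$ spans $D\otimes E$ over $\bQ$ and is stable under $\Gal(E/\bQ)$. So $G=H\rtimes\Gal(E/\bQ)$, of order 32, has the outer block $D\otimes\End_\bQ(E)$. Take $\bL=\bQ(\sqrt{-14})$, so that $N=\bQ(\sqrt{-7})$. Then $\bL$ splits $D$, while $E$ is real and $2$ splits in $N$. The type is (21), and $\dim_\bL V=4$.

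For an example over $\bQ(\sqrt{-1})$, take $G=Q_8\times(C_7\rtimes C_6)$ and $H=Q_8\times(C_7\rtimes C_3)$, with the block $D\otimes\End_\bQ(\bQ(\zeta_7))$. Here $E=\bQ(\sqrt{-7})$ and $N=\bQ(\sqrt7)$.
\end{eg}

\subsection{Brauer classes and blocks}
Over a global field, a Brauer class is determined by its local invariants. Any finite collection of local invariants with sum zero is attained, and the index is the least common multiple of the local indices \cite[\S32]{Reiner}. A \emph{Schur class} is the class of a central simple $F$-algebra spanned over $F$ by a finite group of units. Schur classes are closed under addition and extension of scalars.

\begin{lemma}\label{lem:classes}
Let $T/F$ be a finite abelian extension of global fields, let $\Phi\subset\Gal(T/F)$, and let $r\geq1$. There is a class $\beta=\beta(T,\Phi,r)\in\Br(F)$, split at any given finite set of places, such that
\[
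\ind\beta_{T'}=\lcm_{\phi\in\Phi}\ \frac{r}{\gcd(r,\ord(\phi|_{T'}))}
\]
for every intermediate field $T'$. If $F$ is a number field containing $\zeta_r$, and $T\subset F(\zeta_e)$ for some $e$, then $\beta$ can be taken to be a Schur class.
\end{lemma}

\begin{proof}
By the Chebotarev Density Theorem, we can choose two places with Frobenius $\phi$ for each $\phi\in\Phi$, avoiding the given set. Assign them the invariants $1/r$ and $-1/r$. This proves the first claim.

For the second, take these places to have degree one, and to lie over distinct odd primes $q$ which are unramified in $F(\zeta_e)$ and lie under no place of the given set. Then $q\equiv1\bmod r$. Consider the cyclic algebra of $\bQ(\zeta_{rq})/\bQ(\zeta_r)$ with parameter $\zeta_r$. It is spanned by a finite group. Its local index at each place over $q$ is the order of $\zeta_r$ in $\mathbb F_q^\times$, namely $r$, and it is split at all other finite places. Let $\beta$ be the sum of these classes, extended to $F$. Real invariants arise only for $r=2$, and they cancel because the number of primes $q$ is even.

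At a place of $T'$ with residue degree $f$ over $q$, the local index of $\beta_{T'}$ is $r/\gcd(r,f)$. Over the chosen place of $F$ we have $f=\ord(\phi|_{T'})$. Now $T'$ is the compositum of $F$ and $T'\cap\bQ(\zeta_e)$, so this order is also the residue degree of $q$ in the latter field. It therefore divides $f$ for every place of $T'$ over $q$, and the formula follows.
\end{proof}

\begin{lemma}\label{lem:build}
Let $F/\bK$ be finite and $\beta\in\Br(F)$. Every $\Gamma$-Galois algebra $E$ over $F$ comes from an outer block algebra with class $\beta$, and every $a\in F^\times$ comes from an inner one.

Suppose that $\bK$ is a number field, $F\subset\Omega=\bK(\zeta_e)$, and $\beta$ is a Schur class. Then the block algebra can be taken to come from a finite group in each of the following cases: $E$ is split; $E$ is a subfield of $\Omega$; $a=1$; or $\zeta_p\in F$ and $a=\theta^p$ with $\theta\in\Omega$.
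\end{lemma}

\begin{proof}
After tensoring with a trivially graded algebra of class $\beta$, it is enough to treat $\beta=0$. For the first claim, take $E\rtimes\Gamma$ and $F[t]/(t^p-a)$.

For the second, the finite group $G_0=\mu(\Omega)\rtimes\Gal(\Omega/F)$ spans $\End_F(\Omega)$ over $\bK$. If $E\subset\Omega$, grade this algebra by $\Gal(\Omega/F)\to\Gal(E/F)=\Gamma$. In the other cases grade it trivially. If $E$ is split, tensor it with $F^p\rtimes\Gamma$, which is spanned over $F$ by $\{\pm1\}\wr\Gamma$. In the inner cases, tensor it with $F[t]/(t^p-a)$, and put $\theta=1$ if $a=1$. The element $\theta^{-1}\otimes t$ has degree $\gamma$ and order $p$. It normalises $G_0$, because $\Gal(\Omega/F)$ multiplies $\theta$ by roots of unity. In each case Lemma \ref{lem:group} applies.
\end{proof}

\subsection{Proof of Theorem B}
We first show that the exceptions are necessary. By \eqref{eq:eta}, types (5) and (18) require $(\bL,\gamma,-1)$ to be non-split. Also $m=[F(\zeta_p):F]$ divides $[\bK(\zeta_p):\bK]$. For finite groups we use the theorem of Benard and Schacher \cite{BS}: if an irreducible character has Schur index $s$ over $\bQ$, then its field of values contains $\zeta_s$. In Case 5, this shows that $F$ contains a root of unity of order $\ind\beta$. Hence $\zeta_r\in F$, and $m$ divides $[\bK(\zeta_{pr}):\bK(\zeta_r)]$. In type $(16)_{m,r}$ we have $p\mid\ind\beta$, so $m=1$.

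We now construct the remaining types by specifying the data in Lemma \ref{lem:build}. Under the hypotheses of part (2), all the choices below satisfy the extra conditions in Lemmas \ref{lem:classes} and \ref{lem:build}, and so they give finite groups.

Unless stated otherwise, let $F=\bK(\zeta_p)$, or $F=\bK$ in characteristic $p$. Then $M$ is a field. For any choice of $F$, let $F'$ denote a cyclic extension of $F$ of degree $p$ which is not isomorphic to $M$. For number fields, take it inside $F(\zeta_q)$ for a large prime $q\equiv1\bmod p$.

\medskip
\noindent\textbf{The types of Case 1.}
Take $[E]=0$, $[M]$, or, for odd $p$, $-[M]$. With $\beta=0$ we obtain (2), (12) and (25). With $\beta=\beta(M,\{\gamma\},p)$ we obtain (17), (15) and (26). Next replace $F$ by $\bL F$, so that $M$ is split. A split $E$ gives (11). Taking $E=F'$, with $\beta=0$ or $\beta(E,\{\gamma\},p)$, gives (13) and (14).

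\medskip
\noindent\textbf{The types of Case 2.}
Take $E=F'$ and $T=ME$. The class $\beta=0$ gives (3). For $T'\in\{E,M,N\}$, let $\phi_{T'}$ generate $\Gal(T/T')$. Let $\Phi$ be a non-empty subset of $\{\phi_E,\phi_M,\phi_N\}$ and $\beta=\beta(T,\Phi,p)$. Then $\lambda_T=1$, and $\lambda_{T'}=0$ exactly when $\phi_{T'}\in\Phi$. By \eqref{eq:outer}, these seven choices give (7)--(9) and (20)--(23).

This leaves (6) and (24). If $\chr\bK\neq p$, take an inner block with $P=F'$, which is possible by Kummer theory. Let $\beta=\beta(T,\Phi,p)$ be split wherever $\eta$ ramifies, so that $\ind(\beta+\eta)=p$. By \eqref{eq:inner}, $\Phi=\{\phi_E,\phi_M\}$ gives (6), and $\Phi=\{\phi_E\}$ gives (24). If $\chr\bK=p$, take an outer block in which $E$ is an Artin--Schreier extension ramified at two places which are inert in $M$. These places have local degree $p^2$ in $ME$. The invariants $\pm1/p$ at them give (6), and the invariants $\pm1/p^2$ give (24).

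\medskip
\noindent\textbf{The types of Case 4.}
Take $P\cong M$. The classes $\beta(M,\{1\},p)$ and $\beta(M,\{\gamma\},p)$, chosen to be split wherever $\eta$ ramifies, give (4) and (19). If $p=2$ and $-1$ is not a norm from $\bL$, then $\beta=0$ gives (5) and $\beta=\eta$ gives (18). In part (2), $\eta$ is a Schur class, since it is a crossed product for a cyclotomic extension with cocycle values $\pm1$.

\medskip
\noindent\textbf{The types of Case 5.}
Take $a=1$. In characteristic $p$, let $F=\bK$ and $\beta_0=0$. Otherwise put $\bK'=\bK$ for part (1) and $\bK'=\bK(\zeta_r)$ for part (2). Let $F$ be the field between $\bK'$ and $\bK'(\zeta_p)$ with $[\bK'(\zeta_p):F]=m$, and let $\beta_0=\beta(F(\zeta_p),\{\phi\},r)$ for a generator $\phi$ of $\Gal(F(\zeta_p)/F)$. Then $\beta_0$ has index $r$ and is split by $F(\zeta_p)$. In all cases $[F:\bK]$ is prime to $p$, so $M$ is a field. The three alternatives (1), (10) and (16) are given by
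\[
(F,\beta_0),\qquad(\bL F,(\beta_0)_{\bL F}),\qquad(F,\beta_0+\beta(M,\{\gamma\},p)).
\]
This completes the proof. \qed

\subsection{Proof of Theorem A}
Apply Theorem B to $\bQ(\sqrt{-1})/\bQ$, to a cyclic extension of $\bQ$ of odd degree $p$, and to $\mathbb F_{p^p}(s)/\mathbb F_p(s)$. No exceptions arise in part (1), so every type allowed by Theorem \ref{thm:upper} occurs. Case 1 contributes 7 types for $p=2$ and 9 for odd $p$, and Case 2 contributes 10. Away from characteristic $p$, Case 4 contributes 4 types for $p=2$ and 2 for odd $p$, and Case 5 contributes $3d_3(p-1)$. In characteristic $p$, Case 4 is empty and Case 5 contributes 3. \qed

\section{Arbitrary Galois Groups}\label{sect:general}

Now let $\Gamma$ be any finite group, of order $n$, and fix a characteristic $\ell\geq0$. The condition ``prime to $\ell$'' is empty if $\ell=0$. Let $k$ be the field obtained from the prime field by adjoining the group $\mu_{n^2}$ of all roots of unity of order dividing $n^2$.

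\subsection{Split models}
Let $\sX$ be a transitive $\Gamma$-set, and let $c\in Z^2(\Gamma,\mu_n^{\sX})$ be a normalised cocycle. The \emph{split model} attached to $(\sX,c)$ is the pair
\[
A^\circ=\bigoplus_{\gamma\in\Gamma}k^{\sX}u_\gamma,\qquad M^\circ=k^\Gamma .
\]
Here $u_\gamma$ acts on $k^\sX$ by conjugation through $\gamma$, we have $u_\gamma u_{\gamma'}=c(\gamma,\gamma')u_{\gamma\gamma'}$, and $\Gamma$ acts on $M^\circ$ by left translation. There are finitely many split models up to isomorphism.

Put $B^\circ=B(A^\circ,M^\circ)$, and let $S_i$, for $i\in\sI$, be its simple modules. We view $\sX$ as the subset of $\sI$ belonging to the factor $A_1^\circ=k^\sX$. All $S_i$ are absolutely simple. Indeed, $M^\circ_\sigma A^\circ\cong\Mat_n(A_1^\circ)$, while $A^\circ$ is Morita equivalent to a twisted group algebra of a point stabiliser, with cocycle in $\mu_n$. The latter is a quotient of the group algebra of a group of exponent dividing $n^2$, for which $k$ is a splitting field by Brauer's theorem.

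A \emph{symmetry} of a pair $(A,M)$ consists of a graded ring automorphism of $A$ and a $\Gamma$-equivariant ring automorphism of $M$ which induce the same automorphism of the base field. It acts on $B(A,M)$. The symmetries $(\Ad u,1)$, for $u\in A_1^\times$, are called \emph{inner}. Let $\sG$ be the group of symmetries of $(A^\circ,M^\circ)$ modulo the inner ones. It acts on $k$ and on $\sI$.

\begin{lemma}\label{lem:sym}
The group $\sG$ is finite, and the order of the kernel of $\sG\to\Aut(k)$ divides a power of $n$. Let $F'\supset k$ be a field. Every symmetry of
\begin{equation}\label{eq:split}
\bigl(\Mat_s(F')\otimes_kA^\circ,\ F'\otimes_kM^\circ\bigr)
\end{equation}
has the form $\Ad u\circ(\alpha\otimes g)$, where $u$ is a unit of degree $1$, $\alpha\in\Aut(F')$ acts entrywise, and $g$ is a symmetry of the split model. The class of $g$ in $\sG$ is unique.
\end{lemma}

\begin{proof}
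The symmetry induces some $\alpha\in\Aut(F')$, a $\Gamma$-equivariant permutation of $\sX$, and a right translation of $\Gamma$. By the Skolem--Noether Theorem, we may assume that it acts on $\Mat_s(F')^\sX$ through $\alpha$ and this permutation. The image of $u_\gamma$ then centralises $\Mat_s(F')$, so it equals $b_\gamma u_\gamma$ with $b_\gamma\in(F'^\times)^\sX$.

The coboundary $\partial b$ takes values in $\mu_n^\sX$. So $b^n$ is a cocycle and $b^{n^2}$ is a coboundary. Over an algebraic closure we can thus write $b=b'\,\partial t$, with $b'$ valued in $\mu_{n^2}^\sX$. Then $\partial t$ is defined over $F'$, and by transitivity so is a scalar multiple of $t$. After composing with an inner symmetry, we have $b=b'$. This gives the required form. For $F'=k$ and $s=1$, it also gives the claims about the order of $\sG$.

For uniqueness, suppose that $\Ad u=1\otimes g$. Then $u$ centralises $\Mat_s(F')$, so $u\in(F'^\times)^\sX$, and $\partial u$ is defined over $k$. So a scalar multiple of $u$ lies in $k^\sX$, and $g$ is inner.
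\end{proof}

\subsection{Admissible functions}
Let $S=\bigoplus_{i\in\sI}S_i$, and identify its summand $\bigoplus_{i\in\sX}S_i$ with $A_1^\circ$. Let $\sE$ be the group of pairs $(g,\varphi)$, where $g$ is a symmetry of the split model, and $\varphi$ is an additive automorphism of $S$ such that
\[
\varphi(b\xi)=g(b)\varphi(\xi)\quad(b\in B^\circ,\ \xi\in S),\qquad \varphi=g\ \text{ on }A_1^\circ .
\]
Every $g$ admits such a $\varphi$.

An element $t=(t_i)\in(k^\times)^\sI$ has a component $t_\sX\in A_1^\circ$. We let $t_\sX$ act on all of $S$ through the inclusions of $A_1^\circ$ in the five algebras. Then $t$ defines an element of $\sE$, with $g=\Ad t_\sX$, and with $\varphi=t_i^{-1}t_\sX$ on $S_i$. By Schur's Lemma, we obtain an exact sequence
\[
1\longrightarrow\bT\longrightarrow\sE\longrightarrow\sG\longrightarrow1,\qquad\bT=(k^\times)^\sI/k^\times .
\]
The group $\sG$ acts on $\bT$ through its actions on $k$ and $\sI$. Fix lifts $\hat g\in\sE$ of the elements $g\in\sG$, with $\hat1=1$, and define $\tau\in Z^2(\sG,\bT)$ by $\hat g\hat h=\tau(g,h)\widehat{gh}$.

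Let $\Pi\leq\sG$, and write $\Pi_{ij}=\Pi_i\cap\Pi_j$. The ratio of coordinates $\tau_{ij}=\tau_j/\tau_i$ is a $2$-cocycle of $\Pi_{ij}$ with values in $k^\times$. A \emph{$\tau_{ij}$-representation} is a finite-dimensional $k$-space with a $g$-semilinear bijection $\rho(g)$ for each $g\in\Pi_{ij}$, such that $\rho(g)\rho(h)=\tau_{ij}(g,h)\rho(gh)$.

\begin{defn}\label{def:admissible}
Let $\delta_{ij}$ be the greatest common divisor of the dimensions of the $\tau_{ij}$-representations. A function $\nu\colon\sI\to\bZ_{>0}$ is \emph{admissible} if it is $\Pi$-invariant, constant on $\sX$, and satisfies
\begin{equation}\label{eq:adm}
\nu_j\ \big|\ [\Pi_j:\Pi_{ij}]\,\delta_{ij}\,\nu_i\qquad\text{for all }i,j\in\sI .
\end{equation}
\end{defn}

By induction of a one-dimensional representation, $\delta_{ij}$ divides the index in $\Pi_{ij}$ of any subgroup on which $\tau_{ij}$ is a coboundary. In particular $\delta_{ij}$ divides $|\Pi_{ij}|$. If $\ell>0$, then $k^\times$ has order prime to $\ell$, so taking a Sylow $\ell$-subgroup shows that $\delta_{ij}$ is prime to $\ell$. By \eqref{eq:adm}, there are finitely many admissible functions up to scaling.

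The induction and restriction functors of the split model are exact. They define linear maps between the five summands of the rational Grothendieck group $\bQ^\sI$, and these maps commute with $\sG$.

\begin{defn}
The array $\fT(\sX,c,\Pi,\nu)$ consists of the matrices of these maps on the $\Pi$-invariants, in the basis
\[
\sum_{i\in O}\nu_i[S_i],\qquad O\in\Pi\backslash\sI .
\]
It also records whether $A^\circ$ is semisimple.
\end{defn}

\subsection{Every type is admissible}
Say that a block algebra $A$ \emph{has model} $(\sX,c)$ if $(A,M)$ becomes isomorphic to \eqref{eq:split} over some finite Galois extension $F'/F$ containing $k$.

\begin{lemma}\label{lem:model}
If $\bK$ is perfect, or $\ell\nmid n$, then every block algebra has a model.
\end{lemma}

\begin{proof}
The algebra $E$ is \'etale over $F=E^\Gamma$. Over a separable closure $F_{\rm sep}$, the algebra $A_1$ therefore becomes $\Mat_s(F_{\rm sep})^\sX$, for a transitive $\Gamma$-set $\sX$. Then $F_{\rm sep}\otimes A$ is the tensor product of the diagonal copy of $\Mat_s(F_{\rm sep})$ with its centraliser, which is a crossed product of $F_{\rm sep}^\sX$ and $\Gamma$. The class of this crossed product is killed by $n$, and by hypothesis $F_{\rm sep}^\times$ is $n$-divisible. So the class has a representative with values in $\mu_n^\sX$. The algebra $M$ splits over $F_{\rm sep}$ too, and all these isomorphisms are defined over a finite Galois extension.
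\end{proof}

\begin{prop}\label{prop:necessary}
Suppose that $A$ has model $(\sX,c)$, and put $B=B(A,M)$. Let $\Pi$ be the image of the homomorphism $\Gal(F'/F)\to\sG$ given by Lemma \ref{lem:sym}. Then the simple factors of $B/\rad B$ correspond to the $\Pi$-orbits on $\sI$. Let $\nu_i$ be the index of the factor corresponding to $i$. Then $\nu$ is admissible, and the type of $A$ is $\fT(\sX,c,\Pi,\nu)$.
\end{prop}

\begin{proof}
The radical commutes with the separable extension $F'/F$. The algebra $F'\otimes_FB=\Mat_s(F')\otimes_kB^\circ$ has the absolutely simple modules $S_i'=F'^s\otimes_kS_i$, which the Galois group permutes through $\Pi$. So the simple factors of $B/\rad B$ correspond to the orbits. The factor for $i$ has centre the fixed field $F_i$ of the preimage of $\Pi_i$, and its simple module becomes the sum of $\nu_i$ copies of each module in the orbit. Induction and restriction commute with extension of scalars, so the type is as stated. The function $\nu$ is constant on $\sX$ because the simple factors of $A_1$ are isomorphic.

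It remains to prove \eqref{eq:adm}. For $\alpha\in\Gal(F'/F)$, write $\hat\alpha\in\sE$ for the lift of its image. Choose $u_\alpha$ so that $\alpha$ acts on $F'\otimes_FB$ as $\Ad u_\alpha\circ(\alpha\otimes\hat\alpha)$. The operator $\psi_\alpha=u_\alpha\circ(\alpha\otimes\hat\alpha)$ on $F'^s\otimes_kS$ is compatible with this action. Let $t$ represent the value of $\tau$ at $(\alpha,\alpha')$. Then, on $S_i'$,
\[
\psi_\alpha\psi_{\alpha'}\psi_{\alpha\alpha'}^{-1}=\omega\,t_i^{-1},\qquad\text{where}\quad \omega=u_\alpha\cdot(\alpha\otimes\hat\alpha)(u_{\alpha'})\cdot t_\sX\cdot u_{\alpha\alpha'}^{-1}.
\]
Since the Galois action is an action, $\Ad\omega$ is trivial on $F'\otimes_FA$. As $\omega$ has degree $1$, it is a scalar, and it does not depend on $i$.

On $\Gal(F'/F_i)$, the cocycle $\omega\,t_i^{-1}$ represents the Brauer class $\beta_i$ of the factor for $i$, up to a sign fixed by convention. So over $F_{ij}=F_iF_j$, the class $\beta_j-\beta_i$ is represented, up to sign, by the inflation of $\tau_{ij}$. If $Y$ is a $\tau_{ij}$-representation, then $F'\otimes_kY$ is a module over the corresponding crossed product for $F'/F_{ij}$. The index of this crossed product therefore divides $\dim_kY$, and hence divides $\delta_{ij}$. We conclude that
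\[
\nu_j\ \big|\ [F_{ij}:F_j]\,\ind(\beta_j)_{F_{ij}}\ \big|\ [\Pi_j:\Pi_{ij}]\,\delta_{ij}\,\nu_i . \qedhere
\]
\end{proof}

\section{Realisation of the Admissible Types}\label{sect:generic}

Fix a split model, a subgroup $\Pi\leq\sG$ and an admissible function $\nu$. The main step towards Theorem C is the following converse to Proposition \ref{prop:necessary}.

\begin{prop}\label{prop:sufficient}
Suppose that all $\nu_i$ are prime to $\ell$. Then there is a $\Gamma$-Galois extension $\bL/\bK$ of infinite fields of characteristic $\ell$, and a block algebra with model $(\sX,c)$ and group $\Pi$, whose indices are $q^2\nu_i$ for some $q$ prime to $\ell$.
\end{prop}

We enlarge $\Pi$ to a finite group $R$ by adjoining a Heisenberg group for each $i\in\sI$, and then twist the split model by a generic Galois extension with group $R$. The Heisenberg groups bound the indices from above. We show that when these groups are large, the relations \eqref{eq:adm} account for every possible further drop.

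\subsection{A finite group of symmetries}
Choose $q$ prime to $\ell$ which is divisible by all $\nu_i$ and kills the class of $\tau$ in $H^2(\Pi,\bT)$. This is possible because the class is killed by $|\Pi|$, and also by $|k^\times|$ if $\ell>0$. Write $\tau^q=\partial b$ on $\Pi$. Let $k'\supset k$ be a finite Galois extension of the prime field which contains $\mu_{q^3}$, and over which the cochain $b$ has a $q$th root $b'$. Put
\[
\Pi'=\Pi\times_{\Aut(k)}\Aut(k').
\]
Define $\sE'$ and $\bT'$ in the same way as $\sE$ and $\bT$, but over $k'$. For $g=(g_0,\alpha)\in\Pi'$, set $\tilde g=b'(g_0)^{-1}(\alpha\otimes\hat g_0)\in\sE'$. Then
\[
\tilde g\tilde h=\tau'(g,h)\,\widetilde{gh},
\]
where $\tau'$ is cohomologous to the inflation of $\tau$, and $\tau'^q=1$. In particular, the values of $\tau'$ are represented by elements of $\mu_q^\sI$.

Put $m_i=q^2\nu_i$, and let $m$ be the common value of $m_i$ on $\sX$. Define
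\[
\tilde A=\Mat_m(k')\otimes_kA^\circ,\quad \tilde M=k'^\Gamma,\quad C=\prod_{i\in\sI}\Mat_{m_i}(k'),\quad Q=\bigoplus_{i\in\sI}\Mat_{m\times m_i}(k')\otimes_kS_i .
\]
Then $Q$ is a semisimple $B(\tilde A,\tilde M)$-module containing every simple module. Its endomorphism ring is $C$, acting on the right. Two groups act compatibly on these four objects.
\begin{itemize}
\item The group $\sE'$ acts on matrix entries. On $C$ it acts through its actions on $k'$ and $\sI$.
\item A unit $u\in C^\times$ has a component $u_\sX\in\Mat_m(k')^\sX=\tilde A_1$. It acts by $\Ad u_\sX$ on $\tilde A$, trivially on $\tilde M$, by $\Ad u$ on $C$, and by $\xi\mapsto u_\sX\,\xi\,u^{-1}$ on $Q$. We denote this automorphism by $[u]$.
\end{itemize}
For $e\in\sE'$ we have $e[u]e^{-1}=[e(u)]$. If $t\in(k'^\times)^\sI$ is a central unit of $C$, then $[t]$ is the action of its class in $\bT'\subset\sE'$. In particular $[t]=1$ if $t$ is a scalar.

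Let $D_i\leq\GL_{m_i}(k')$ be generated by the scalars $\mu_{q^3}$, the cyclic permutation matrix $\mathsf x_i$, and $\mathsf y_i=\mathrm{diag}(1,\zeta_{m_i},\zeta_{m_i}^2,\dots)$. The commutator of $\mathsf x_i$ and $\mathsf y_i$ is a scalar of order $m_i$. The finite group $D=\prod_iD_i$ is stable under each $\tilde g$ and contains $\mu_q^\sI$. Hence
\[
R=\{[u]\,\tilde g\mid u\in D,\ g\in\Pi'\}
\]
is a finite group. By Lemma \ref{lem:sym}, it maps onto $\Pi'$ with kernel $[D]$.

Let $\epsilon_j\in C$ be the first diagonal matrix unit of the $j$th factor. The next lemma is where admissibility is used.

\begin{lemma}\label{lem:key}
Let $Y$ be a finite-dimensional left $C$-module with a compatible semilinear action of $R$. Then $m_j$ divides $\dim_{k'}\epsilon_jY$ for every $j\in\sI$.
\end{lemma}

\begin{proof}
For $u\in D$, the operator $\theta(u)=u^{-1}[u]$ on $Y$ commutes with $C$. So $\theta$ is a linear representation of $D$, in which a scalar $\zeta$ acts as $\zeta^{-1}$. Under the central subgroup $\mu_{q^3}^\sI$ we can decompose
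\[
\epsilon_jY=\bigoplus_\kappa Y_\kappa,\qquad\text{where }\ \theta(t)=\prod_{h\in\sI}t_h^{-\kappa_h}\ \text{ on }Y_\kappa .
\]
Here $\kappa$ runs over the elements of $(\bZ/q^3)^\sI$ with $\sum_h\kappa_h=1$. For $g\in\Pi_j'$, the semilinear operator $\tilde g$ permutes the spaces $Y_\kappa$ by permuting the coordinates of $\kappa$.

Fix $\kappa$, with stabiliser $\Delta\leq\Pi_j'$. Fix a prime $p\mid q$, with valuation $v$. It is enough to show that
\begin{equation}\label{eq:goal}
v(m_j)\leq v\bigl([\Pi_j':\Delta]\dim Y_\kappa\bigr).
\end{equation}
Put $e=v(q)$, so that $2e\leq v(m_h)\leq3e$ for all $h$. Choose $i$ with $p\nmid\kappa_i$.

\medskip
\noindent\textbf{Case 1: $p^e\nmid\kappa_h$ for some $h\neq i$.}
Over an algebraic closure, $Y_\kappa$ is a sum of tensor products of a representation of $D_i$ and a representation of $D_h$. The commutator of $\mathsf x_h$ and $\mathsf y_h$ has determinant $1$, so the dimension of the second factor is divisible by $m_h/\gcd(m_h,\kappa_h)$. The same argument applies to $i$. Therefore
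\[
v(\dim Y_\kappa)\geq v(m_i)+v(m_h)-e\geq3e\geq v(m_j).
\]

\noindent\textbf{Case 2: $p^e\mid\kappa_h$ for all $h\neq i$.}
Then $\kappa_i\equiv1\bmod p^e$, and $\Delta\leq\Pi_{ij}'$. Let $\mathsf x$ be a power of $\mathsf x_i$ of order $p^{v(m_i)}$, and let $Y'\subset Y_\kappa$ be the fixed space of $\theta(\mathsf x)$. As $p\nmid\kappa_i$, the operator $\theta(\mathsf y_i)$ permutes the $p^{v(m_i)}$ eigenspaces of $\theta(\mathsf x)$ transitively. So
\[
\dim Y_\kappa=p^{v(m_i)}\dim Y' .
\]
For $g\in\Delta$, the element $\tilde g$ fixes the permutation matrix $\mathsf x$, and hence preserves $Y'$. This makes $Y'$ a projective semilinear representation of $\Delta$. For $t\in\mu_q^\sI$, the operator $[t]=t\,\theta(t)$ acts on $Y'$ as
\[
t_j\prod_ht_h^{-\kappa_h}=\frac{t_j}{t_i}\cdot\Bigl(t_i^{1-\kappa_i}\prod_{h\neq i}t_h^{-\kappa_h}\Bigr).
\]
The bracket is a $p^e$th power in $\mu_q$, so its order is prime to $p$. Thus the cocycle of $Y'$ is the product of $\tau_{ij}'$ and a cocycle of order prime to $p$. The latter is a coboundary on a Sylow $p$-subgroup $\Delta_p$ of $\Delta$.

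After rescaling the operators, we can therefore induce $Y'$ from $\Delta_p$ to a representation of $\Pi_{ij}'$ whose cocycle is the inflation of $\tau_{ij}$. Its dimension is $[\Pi_{ij}':\Delta_p]\dim Y'$. By Galois descent, its $\Gal(k'/k)$-invariants form a $\tau_{ij}$-representation of $\Pi_{ij}$ of the same dimension over $k$. Hence $v(\delta_{ij})\leq v([\Pi_{ij}':\Delta]\dim Y')$. Using \eqref{eq:adm}, we obtain
\[
v\bigl([\Pi_j':\Delta]\dim Y_\kappa\bigr)\geq v\bigl([\Pi_j:\Pi_{ij}]\,\delta_{ij}\,m_i\bigr)\geq v(m_j),
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sufficient}}
The action of $R$ on $\tilde M$ has the form $(gf)(\gamma)=g(f(\gamma\,\pi(g)))$, for a homomorphism $\pi\colon R\to\Gamma$. Let $\mathcal O$ be the polynomial ring over $k'$ with one variable for each element of $R\times\Gamma$, and let $\Omega$ be its field of fractions. The group $R\times\Gamma$ acts faithfully on $\Omega$, by translating the variables and through the action of $R$ on $k'$. Put
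\[
\bK=\Omega^{R\times\Gamma},\qquad\bL=\Omega^{R\times1}.
\]
From now on let $R$ act on $\Omega$ through $g\mapsto(g,\pi(g))$, and put $F=\Omega^R$.

The extension $\bL/\bK$ is Galois with group $\Gamma$. The isomorphism $\bL\otimes_\bK\Omega\to\Omega\otimes_{k'}\tilde M$ which sends $l\otimes\omega$ to the function $\gamma\mapsto\gamma^{-1}(l)\,\omega$ is equivariant for $\Gamma$ and $R$. So $M=\bL\otimes_\bK F$ equals $(\Omega\otimes_{k'}\tilde M)^R$. Define
\[
A=(\Omega\otimes_{k'}\tilde A)^R,\qquad C_F=(\Omega\otimes_{k'}C)^R,\qquad Q_F=(\Omega\otimes_{k'}Q)^R .
\]
Each $A_\gamma$ contains a unit, because it does so after extension to $\Omega$ and $F$ is infinite. Also $A_1$ is semisimple with $Z(A_1)^\Gamma=F$. Thus $A$ is a block algebra, with model $(\sX,c)$ and group $\Pi$. The bimodule $Q_F$ is a Morita equivalence between $B(A,M)/\rad B(A,M)$ and $C_F$. It remains to show that the simple factor of $C_F$ corresponding to $j$, which has degree $m_j$, has index $m_j$.

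Extend the simple module of this factor to $\Omega$. We obtain an $R$-equivariant $\Omega\otimes_{k'}C$-module $\mathcal Y$, and the index is $\dim_\Omega\epsilon_j\mathcal Y$. Choose a finitely generated $\mathcal O$-submodule $\Lambda$ which spans $\mathcal Y$ and is stable under $C$ and $R$. View $k'$ as the residue field of $\mathcal O$ at the origin, which is fixed by $R$. Each $\Tor_h^{\mathcal O}(\Lambda,k')$ is then a finite-dimensional $C$-module with a compatible semilinear action of $R$. As the local ring at the origin is regular,
\[
\dim_\Omega\epsilon_j\mathcal Y=\sum_h(-1)^h\dim_{k'}\epsilon_j\Tor_h^{\mathcal O}(\Lambda,k').
\]
By Lemma \ref{lem:key}, the index is divisible by $m_j$, and so it equals $m_j$. \qed

\subsection{Proof of Theorem C}
By Lemma \ref{lem:model} and Proposition \ref{prop:necessary}, every type has the stated form. For part (2) we also use that the Brauer group of a perfect field of characteristic $\ell$ has no $\ell$-torsion.

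Conversely, if all $\nu_i$ are prime to $\ell$, then Proposition \ref{prop:sufficient} and Lemma \ref{lem:group} realise $\fT(\sX,c,\Pi,\nu)$. Extending scalars to the perfect closure of $\bK$ changes neither the Galois groups nor the indices, as these are prime to $\ell$. This proves (2), and (1) for $\ell=0$.

Finally, let $\ell$ be a prime not dividing $n$, and let $v$ be the $\ell$-adic valuation. The prime-to-$\ell$ part of $\nu$ is admissible. Apply Proposition \ref{prop:sufficient} to it, and keep the notation of its proof. We supply the $\ell$-part by tensoring $A$ with a central simple algebra. Put
\[
f_i=v(\nu_i),\qquad h_i=v([\Pi:\Pi_i]).
\]

By Lemma \ref{lem:sym}, the kernel of $R\to\Aut(k')$ has order prime to $\ell$. So the Sylow $\ell$-subgroups of $R$ act faithfully on the finite field $k'$, and those of $R$ and $\Pi$ are cyclic. Given $i$ and $j$, we can thus move $j$ within its orbit so that $\Pi_i$ and $\Pi_j$ have nested Sylow $\ell$-subgroups. As $\delta_{ij}$ is prime to $\ell$, condition \eqref{eq:adm} gives
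\begin{equation}\label{eq:ell}
f_j-\max(0,h_i-h_j)\leq f_i .
\end{equation}

Let $k_0=k'^R$ and let $s$ be a new variable. For each $j$, choose two places of $k_0(s)$ whose degrees have valuation $h_j$, with all the places distinct. Let $\beta\in\Br(k_0(s))$ have invariants $\pm\ell^{-f_j}$ at these places, and be split elsewhere. Over a constant field extension whose degree has valuation $h_i$, the index of $\beta$ is $\ell^{f_i}$ by \eqref{eq:ell}, the maximum being attained at $j=i$.

Let $R'$ be a Sylow $\ell$-subgroup of the stabiliser of $i$ in $R$. Then $\Omega^{R'}$ has degree prime to $\ell$ over the field $F_i$ of Proposition \ref{prop:necessary}. As $R'$ acts faithfully on $k'$, Galois descent gives an $R'$-invariant basis for the $k'$-span of the variables. So $\Omega^{R'}$ is purely transcendental over $k'^{R'}$. Moreover $v([k'^{R'}:k_0])=h_i$. It follows that $\beta$ has index $\ell^{f_i}$ over $F_i(s)$.

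Now pass to $\bL(s)/\bK(s)$, and tensor $A$ with a trivially graded central simple $F(s)$-algebra of class $\beta$. The model and $\Pi$ are unchanged. The $i$th index was prime to $\ell$, so it is multiplied by $\ell^{f_i}$. The indices are now $q^2\nu_i$, and the type is $\fT(\sX,c,\Pi,\nu)$. \qed

\subsection{An example}
We finish by extending the ten types of Case 2 in Section \ref{sect:prime} to every Galois group.

\begin{cor}\label{cor:simple}
Let $n=|\Gamma|=\prod p^{a_p}$, and fix a characteristic not dividing $n$. The number of types in which each of the five algebras has a single simple module is
\[
\prod_{p\mid n}\frac{(a_p+1)^2\bigl((a_p+1)^2+1\bigr)}{2}.
\]
\end{cor}

\begin{proof}
On each edge, the restriction and induction multiplicities have product $n$. So the type is determined by the ratios of the dimensions $x,u,v,z,w$. Put $(\nu_X,\nu_U,\nu_V,\nu_Z,\nu_W)=(nx,nu,v,z,w)$. The multiplicities are integers exactly when
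\begin{equation}\label{eq:simple}
\nu_V\mid\nu_Y\mid n\nu_V\quad\text{and}\quad\nu_Y\mid\nu_U\mid n\nu_Y\qquad\text{for }Y\in\{X,Z,W\}.
\end{equation}

Conversely, take $\sX=\Gamma$ and $c=1$, and let $\Pi=\Gamma\times\Gamma$ act on $k^\sX$ and $M^\circ$ by right translations. Then $\Pi$ is transitive on the simple modules of each of the five algebras. The stabiliser is $\Pi$ for $U$ and is trivial for $V$. For $X$, $Z$ and $W$, the stabilisers are the two factors and the conjugates of the diagonal. These have order $n$, and stabilisers of different kinds meet trivially. So \eqref{eq:simple} implies \eqref{eq:adm}, and by Theorem C every solution of \eqref{eq:simple} occurs.

We count the solutions up to scaling, one prime at a time. Write $a=a_p$. If $\nu_U/\nu_V$ has $p$-adic valuation $e$, then $0\leq e\leq2a$, and there are $a+1-|a-e|$ choices for the valuation of each $\nu_Y/\nu_V$. The claim follows from
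\[
\sum_{e=0}^{2a}(a+1-|a-e|)^3=\frac{(a+1)^2\bigl((a+1)^2+1\bigr)}{2}.\qedhere
\]
\end{proof}

\appendix
\section{Table of the Types in Prime Degree}

In Table \ref{tab:types}, the shape lists the numbers of simple modules of $\bK[H]$, $\bK[G]$, $\bL[H]$, $\bL[G]$ and $\bL_\sigma[G]$ in the S-block. The next column gives the ratios of their dimensions over $\bK$. For the types indexed by $(m,r)$ we have $r\mid m\mid p-1$ and $h=1+(p-1)/m$. The entries $u$ and $z$ then refer to the modules on which $t$ acts trivially, and the other simple modules of $\bK[G]$ and $\bL[G]$ are $m/r$ times as large.

\begin{table}[ht]
\centering
\caption{The Types for a Galois Extension of Prime Degree $p$}
\label{tab:types}
\begin{tabular}{llll}
\toprule
Type & Shape & $x:u:v:z:w$ & Conditions\\
\midrule
(11) & $(p,1,p^2,p,p)$ & $1:p:1:p:p$ & \\
(2) & $(p,1,p,1,1)$ & $1:p:p:p^2:p^2$ & \\
(17) & $(p,1,p,1,1)$ & $1:p:1:p:p$ & \\
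(13) & $(1,1,p,p,1)$ & $1:1:1:1:p$ & \\
(14) & $(1,1,p,p,1)$ & $1:p:1:p:p$ & \\
(12) & $(1,1,p,1,p)$ & $1:1:1:p:1$ & \\
(15) & $(1,1,p,1,p)$ & $1:p:1:p:p$ & \\
(25) & $(1,1,p,1,1)$ & $1:1:1:p:p$ & $p$ odd\\
(26) & $(1,1,p,1,1)$ & $1:p:1:p:p$ & $p$ odd\\
\midrule
(3) & $(1,1,1,1,1)$ & $1:1:p:p:p$ & \\
(6) & $(1,1,1,1,1)$ & $1:p:p:p:p$ & \\
(7) & $(1,1,1,1,1)$ & $1:p:p:p:p^2$ & \\
(8) & $(1,1,1,1,1)$ & $1:p:p:p^2:p$ & \\
(9) & $(1,1,1,1,1)$ & $1:p:p:p^2:p^2$ & \\
(20) & $(1,1,1,1,1)$ & $1:1:1:1:1$ & \\
(21) & $(1,1,1,1,1)$ & $1:1:1:1:p$ & \\
(22) & $(1,1,1,1,1)$ & $1:1:1:p:1$ & \\
(23) & $(1,1,1,1,1)$ & $1:1:1:p:p$ & \\
(24) & $(1,1,1,1,1)$ & $1:p:1:p:p$ & \\
\midrule
(4) & $(1,1,1,p,1)$ & $1:p:p:p:p$ & $\chr\bK\neq p$\\
(19) & $(1,1,1,p,1)$ & $1:1:1:1:p$ & $\chr\bK\neq p$\\
(5) & $(1,1,1,p,1)$ & $1:p:p:p:p^2$ & $p=2\neq\chr\bK$\\
(18) & $(1,1,1,p,1)$ & $1:1:1:1:1$ & $p=2\neq\chr\bK$\\
\midrule
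$(1)_{m,r}$ & $(1,h,1,h,1)$ & $1:1:p:p:p$ & $\chr\bK\neq p$\\
$(10)_{m,r}$ & $(1,h,p,ph,1)$ & $1:1:1:1:p$ & $\chr\bK\neq p$\\
$(16)_{m,r}$ & $(1,h,1,h,1)$ & $1:1:1:1:p$ & $\chr\bK\neq p$\\
\midrule
$(1)^*$ & $(1,1,1,1,1)$ & $1:1:p:p:p$ & $\chr\bK=p$; not semisimple\\
$(10)^*$ & $(1,1,p,p,1)$ & $1:1:1:1:p$ & $\chr\bK=p$; not semisimple\\
$(16)^*$ & $(1,1,1,1,1)$ & $1:1:1:1:p$ & $\chr\bK=p$; not semisimple\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{BS} M. Benard and M. M. Schacher, \emph{The Schur subgroup. II}, J. Algebra \textbf{22} (1972), 378--385.

\bibitem{Dyson} F. J. Dyson, \emph{The threefold way. Algebraic structure of symmetry groups and ensembles in quantum mechanics}, J. Math. Phys. \textbf{3} (1962), 1199--1215.

\bibitem{GK} S. P. Glasby and L. G. Kov\'acs, \emph{Irreducible modules and normal subgroups of prime index}, Comm. Algebra \textbf{24} (1996), 1529--1546.

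\bibitem{KM} N. A. Karpenko and A. S. Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{Ladisch} F. Ladisch, \emph{On Clifford theory with Galois action}, arXiv:1409.3559.

\bibitem{Merkurjev} A. S. Merkurjev, \emph{Maximal indexes of Tits algebras}, Doc. Math. \textbf{1} (1996), 229--243.

\bibitem{QT} Y. Qi and J. Taylor, \emph{A normal form for invertible semilinear maps and the category of isocrystals over a finite field}, arXiv:2611.23162.

\bibitem{Reiner} I. Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem{RS} L. Rowen and D. J. Saltman, \emph{Simultaneous embeddings of finite dimensional division algebras}, arXiv:1009.1226.

\bibitem{RT} D. Rumynin and J. Taylor, \emph{Dyson's Tenfold Way, revisited}, arXiv:2611.24427.

\bibitem{Taylor} J. Taylor, \emph{Character theory for semilinear representations}, arXiv:2511.04296.

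\bibitem{Turull} A. Turull, \emph{The Brauer--Clifford group}, J. Algebra \textbf{321} (2009), 3620--3642.

\bibitem{Wall} C. T. C. Wall, \emph{Graded Brauer groups}, J. Reine Angew. Math. \textbf{213} (1964), 187--199.

\end{thebibliography}

\end{document}
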